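\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\bD}{\mathbb D}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title[Rigid canonical classes of rank one foliations]{On rigid canonical classes of rank one foliations on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 37F75, 32U40}

\begin{document}

\begin{abstract}
We prove a weak form of abundance for hyperbolic rank one foliations on smooth projective threefolds: a nef canonical class of numerical dimension two contains infinitely many linearly independent closed positive currents. As a consequence, a nef canonical class can be rigid only if the foliation is transverse to the pull back of a Hilbert modular foliation.
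\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rank one foliations on threefolds with pseudo-effective canonical class and mild singularities have minimal models, by work of McQuillan \cite{McQ04} and of Cascini and Spicer \cite{CS20} (see \cite{CS26} for a survey). The next step in the classification is to understand $K_{\cF}$ when it is nef. On surfaces this is the canonical model theorem of McQuillan and Brunella \cite{McQ08,Bru03a}: the Kodaira dimension of $K_{\cF}$ equals its numerical dimension $\nu(K_{\cF})$, except for Hilbert modular foliations. The lack of a similar theorem on threefolds is pointed out in \cite{CS20}, and new pathologies are known to appear in higher dimension \cite{CMS26}.

This paper concerns the case which has no counterpart on surfaces, namely $\nu(K_{\cF})=2$ on a threefold. Brunella's method on surfaces uses the curvature $\Theta$ of the Poincar\'e metric of the leaves. If $K_{\cF}$ is not big then $\Theta$ has rank one, and this forces the uniformisation of the leaves to vary holomorphically. In our case $\Theta$ has rank two and that argument says nothing. We show that the opposite happens: the uniformisation cannot vary holomorphically, and its variation forces $K_{\cF}$ to move as a current.

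\subsection{Statement of main results}

We say that a rank one foliation $\cF$ on a projective manifold $X$ is {\bf hyperbolic} if $\|f'(0)\|$ is bounded as $f$ ranges over all holomorphic maps from the unit disc $\bD$ to $X\setminus\sing\cF$ which are tangent to $\cF$. For example, every rank one foliation on a Kobayashi hyperbolic manifold is hyperbolic. We impose no further condition on the singularities of $\cF$.

A $(1,1)$-class is {\bf rigid} if it contains exactly one closed positive current (cf. \cite{SSV23}). A divisor of positive Kodaira dimension is not rigid, so a non-zero rigid nef class is never abundant. Our main result excludes this way of failing abundance.

\begin{theorem}[= Theorem \ref{t_nonrigid}]\label{t_main}
Let $X$ be a smooth projective threefold and let $\cF$ be a hyperbolic rank one foliation on $X$. Assume that $K_{\cF}$ is nef and $\nu(K_{\cF})=2$.

Then $c_1(K_{\cF})$ contains infinitely many linearly independent closed positive currents.
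\end{theorem}

Numerical dimension one is within reach of Brunella's argument and a theorem of Touzet \cite{Tou16}. Together with them, Theorem \ref{t_main} gives the following.

\begin{corollary}[= Corollary \ref{c_rigid}]
Let $X$ be a smooth projective threefold and let $\cF$ be a hyperbolic rank one foliation on $X$. Assume that $K_{\cF}$ is nef and $c_1(K_{\cF})$ is rigid.

Then $T_X=\cF\oplus\cG$, where $\cG$ is the pull back of a tautological co-rank one foliation by a morphism $X\to\bD^N/\Gamma$, with $N\ge 2$ and $\Gamma$ an irreducible lattice.
\end{corollary}

The proof rests on a formula for $\Theta$. We write $\Theta^\perp$ for the part of $\Theta$ transverse to $\cF$, $\cA$ for the square of the Kodaira--Spencer tensor of the leaves, and $\Box$ for one half of their hyperbolic Laplacian (cf. \S\ref{s_KS}).

\begin{theorem}[= Theorem \ref{t_green}]\label{t_intro_green}
Let $X$ be a smooth projective threefold and let $\cF$ be a hyperbolic rank one foliation on $X$. Assume that $K_{\cF}$ is nef and not big.

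Then $\Theta$ is absolutely continuous and $\Theta^\perp=(1-\Box)^{-1}\cA$. If $\nu(K_{\cF})=2$, then the projective structure which uniformises the leaves is not holomorphic.
\end{theorem}

The formula fails if $K_{\cF}$ is big (see Example \ref{ex_ball}).

We stress that these results fall short of abundance. We produce currents and not divisors, and we assume that $X$ is smooth and $\cF$ is hyperbolic. We do not know whether $\kappa(K_{\cF})=2$ in the situation of Theorem \ref{t_main}.

\subsection{Sketch of the proof}

Along the leaves, $\Theta^\perp$ satisfies Schumacher's equation $(1-\Box)\Theta^\perp=\cA$ \cite{Sch12}. The leaves are not compact, so this equation does not determine $\Theta^\perp$. We supplement it with a global estimate.

Suppose for a moment that the kernel of $\Theta$ is tangent to a family of compact curves. These curves move along $\cF$, and their area does not change as they move. We do not know that such curves exist, but the conservation of area survives as an inequality. Set $\alpha=2\pi c_1(K_{\cF})$. For any K\"ahler form $\beta$ and any $R>0$, the average of $\Theta^\perp$ over leafwise balls of radius $R$ has $\beta$-mass at most $\alpha^2\cdot[\beta]$ (Proposition \ref{p_mass}). We prove this by perturbing $\Theta$ by the Nevanlinna characteristic of these balls. The error terms are multiples of $\Theta$, and they disappear because $\alpha^3=0$.

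Letting $R\to\infty$ gives Theorem \ref{t_intro_green}. For Theorem \ref{t_main} we choose $\beta$ by Yau's theorem, as Chiose and Popovici do in their bigness criteria \cite{Chi16,Pop16}, and let $R\to0$. If $\alpha$ is rigid, we find that $\Theta^\perp$ is superharmonic along the leaves. This is incompatible with Schumacher's equation.

\section{Preliminary Results}

\subsection{Notations}

We work over $\mathbb C$. Throughout, $X$ is a smooth projective threefold, $\omega$ is a K\"ahler form on $X$, and $\cF\subset T_X$ is a hyperbolic rank one foliation such that $K_{\cF}$ is nef. We set $X^\circ=X\setminus\sing\cF$ and $\alpha=2\pi c_1(K_{\cF})$. We identify real $(1,1)$-forms with Hermitian forms.

A {\bf leaf} is a leaf of $\cF|_{X^\circ}$. The universal cover $\widetilde L_x$ of the leaf through $x$ is a disc. We denote by $d$ and $dA$ the distance and the area form of its complete metric of curvature $-1$. By hyperbolicity, for any K\"ahler form $\beta$ there is a constant $C$ such that
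\begin{equation}\label{e_brody}
\beta\le C\,dA\qquad\text{on every leaf.}
\end{equation}

A {\bf flow box} is a local biholomorphism $B\times V\to X^\circ$ which sends each $\{t\}\times V$ into a leaf. Here $B\subset\mathbb C^2$ is a ball with coordinates $t=(t_1,t_2)$ and $V\subset \mathbb C$ is a disc with coordinate $z$. Any relatively compact disc in $\widetilde L_x$ is the central fibre of a flow box: extend it to a local biholomorphism by \cite{Roy74} and straighten the foliation. Indices $j,\bar k$ on $\varphi$ and $\rho$ below denote derivatives in $t_j,\bar t_k$. Lebesgue measure on $B$ is denoted by $dt$.

A {\bf transverse form} is a Hermitian form on $T_X/\cF$ over $X^\circ$, i.e., in a flow box, a $(1,1)$-form in the $dt_j,d\bar t_k$ only. For a K\"ahler form $\beta$, the quotient metric $\beta_N$ is a transverse form. Holonomy trivialises $T_X/\cF$ along $\widetilde L_x$, so a transverse form restricts to a matrix valued function on $\widetilde L_x$. For a function $\chi$ on $[0,\infty)$ and a transverse form $\gamma$ we set
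\[
(\chi*\gamma)(x)=\int_{\widetilde L_x}\chi(d(x,y))\,\gamma(y)\,dA(y).
\]
If $\gamma,\gamma'$ are transverse forms, then $\gamma\wedge\gamma'\wedge dA$ is a well defined form of top degree on $X^\circ$.

\subsection{The Poincar\'e current}

In a flow box, write the metric of the leaves as $e^\varphi|dz|^2$ and set $\rho=\frac12e^\varphi$. Then
\begin{equation}\label{e_liouville}
\varphi_{z\bar z}=\rho,\qquad dA=\rho\, i\,dz\wedge d\bar z,\qquad \Box\coloneqq\rho^{-1}\partial_z\partial_{\bar z}.
\end{equation}

\begin{theorem}[Brunella]\label{t_brunella}
The functions $\varphi$ are plurisubharmonic, and $\Theta\coloneqq\ddb\varphi$ extends to a closed positive current on $X$ in the class $\alpha$.
\end{theorem}
\begin{proof}
This is the main theorem of \cite{Bru03b}, which applies to any rank one foliation on a compact K\"ahler manifold with nef canonical bundle and at least one hyperbolic leaf. See also \cite{Bru10}.
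\end{proof}

The following is standard (cf. \cite{Can93} for smooth foliations).

\begin{lemma}\label{l_continuous}
The functions $\varphi$ are continuous.
\end{lemma}
\begin{proof}
Upper semicontinuity follows from the existence of large flow boxes and the Schwarz lemma. For lower semicontinuity, let $x_n\to x$ in $X^\circ$ and let $f_n\colon\bD\to X^\circ$ be the universal cover of the leaf through $x_n=f_n(0)$. By hyperbolicity we may assume that $f_n$ converges to $f\colon\bD\to X$. By the Schwarz lemma it is enough to show that $f(\bD)\subset X^\circ$.

Suppose that $f(w_0)\in\sing\cF$. Then $w_0$ is isolated in $f^{-1}(\sing\cF)$. Let $v$ be a generator of $\cF$ near $f(w_0)$ and write $f_n'=h_n\,v(f_n)$ near $w_0$. The holomorphic functions $h_n$ converge on a small circle around $w_0$, and hence inside it. Thus $f'=h\,v(f)$ with $h$ holomorphic. Since $v(f(w_0))=0$, the map $f$ is constant, which contradicts $f(0)\in X^\circ$.
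\end{proof}

Products of currents with continuous potentials are taken in the sense of Bedford and Taylor \cite{BT76}. We will use the following case of \cite[Proposition 1.20]{BEGZ10}. If $S_1,S_2,S_3$ are closed positive $(1,1)$-currents on $X$ with nef classes and continuous potentials on $X^\circ$, then
\begin{equation}\label{e_begz}
\int_{X^\circ}S_1\wedge S_2\wedge S_3\le [S_1]\cdot[S_2]\cdot[S_3].
\end{equation}

\subsection{Transverse derivatives}

We do not know that $\varphi$ is smooth in $t$. The next two lemmas allow us to compute with it nevertheless.

\begin{lemma}\label{l_regularity}
Let $B\times V$ be a flow box.

Then $\varphi_j\in L^2_{\rm loc}$, and there is a positive measure $m$ on $B$, singular with respect to $dt$, such that
\[
\varphi_{j\bar k}=p_{j\bar k}(t,z)\,dt+\varsigma_{j\bar k}(t,z)\,dm(t)
\]
(both terms being multiplied by Lebesgue measure in $z$). For almost every $t$, with respect to the relevant measure, the functions $\varphi_j,p_{j\bar k},\varsigma_{j\bar k}$ are smooth in $z$ and
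\begin{equation}\label{e_linearised}
\Box\varphi_j=\varphi_j,\qquad \Box p_{j\bar k}=p_{j\bar k}+\varphi_j\varphi_{\bar k},\qquad \Box\varsigma_{j\bar k}=\varsigma_{j\bar k}.
\end{equation}
Moreover, let $\mathcal H=W^{q,2}(V')$, where $V'\Subset V$ is a disc and $q\ge0$. Then $t\mapsto\varphi(t,\cdot)$ is a continuous map $B\to\mathcal H$, its first derivatives are locally square integrable, and its derivatives $\partial_j\partial_{\bar k}$ are measures of locally finite variation.
\end{lemma}
\begin{proof}
Since $\varphi$ is continuous and plurisubharmonic, it lies in $W^{1,2}_{\rm loc}$ and the $\varphi_{j\bar k}$ are measures. Regularising $\varphi$ shows that $\rho_j=\rho\varphi_j$ and $\rho_{j\bar k}=\rho(\varphi_{j\bar k}+\varphi_j\varphi_{\bar k})$. Differentiate \eqref{e_liouville} and disintegrate the resulting measures over $B$. We obtain \eqref{e_linearised} in the sense of distributions on almost every fibre.

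By elliptic regularity the solutions are smooth in $z$. Interior estimates on nested discs bound their norms in $\mathcal H$ in terms of the $L^2$-norms of the $\varphi_j$ and the masses of $p_{j\bar k},\varsigma_{j\bar k}$ on a larger disc, locally uniformly in $t$. Continuity in $\mathcal H$ follows in the same way from \eqref{e_liouville} and Lemma \ref{l_continuous}.
\end{proof}

For almost every $t_0$ we define the {\bf osculating family} at $t_0$ to be the smooth function
\[
(t_0+s,z)\longmapsto\varphi(t_0,z)+2\re\sum s_j\varphi_j(t_0,z)+\sum s_j\bar s_k\,p_{j\bar k}(t_0,z).
\]

\begin{lemma}\label{l_chain}
Let $u(t,z)=\Phi(t,z,\varphi(t,\cdot))$, where $\Phi$ is a $C^2$ function on an open subset of $B\times V\times\mathcal H$.

Then $\ddb u$ has measure coefficients. Its absolutely continuous part over almost every $t_0$ is computed by replacing $\varphi$ by the osculating family at $t_0$. Its singular part is
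\[
\sum D\Phi(\varsigma_{j\bar k}(t,\cdot))\,dm(t)\;i\,dt_j\wedge d\bar t_k,
\]
where $D\Phi$ is the derivative in the direction of $\mathcal H$.
\end{lemma}
\begin{proof}
Regularise $\varphi$ by convolution in $t$ and apply the chain rule. By Lemma \ref{l_regularity}, the regularisations converge locally uniformly in $\mathcal H$, their first derivatives converge in $L^2_{\rm loc}$, and their derivatives $\partial_j\partial_{\bar k}$ converge weakly with locally bounded mass. The chain rule is at most quadratic in the first derivatives and linear in the second ones, and its coefficients converge locally uniformly. We may therefore pass to the limit.
\end{proof}

\section{The variation of the leaves}

\subsection{Schumacher's equation}\label{s_KS}

In a flow box, we set
\[
a_j=-\rho^{-1}\varphi_{j\bar z},\qquad A_j=\partial_{\bar z}a_j,\qquad c_{j\bar k}=p_{j\bar k}-\rho\,a_j\bar a_k,\qquad \eta=dz-\sum a_j\,dt_j .
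\]
The {\bf horizontal lift} of $\tau=\sum\tau_j\partial_{t_j}$ is $\xi=\tau+\sum\tau_ja_j\partial_z$. It is the lift of $\tau$ orthogonal to $\cF$ for the absolutely continuous part $\Theta_{\rm ac}$ of $\Theta$, and $\Theta_{\rm ac}(\xi,\xi)=c(\tau)\coloneqq\sum c_{j\bar k}\tau_j\bar\tau_k$. Thus
\[
\Theta^\perp\coloneqq\Theta-\rho\,i\,\eta\wedge\bar\eta=c\,dt+\varsigma\,dm
\]
is a positive transverse form with measure coefficients, independent of the flow box. We write $A(\tau)=\sum\tau_jA_j$ and denote by $\cA$ the transverse form $\tau\mapsto|A(\tau)|^2$.

The projective structure which uniformises the leaves is given by the Schwarzian derivative $\varphi_{zz}-\frac12\varphi_z^2$. It is holomorphic in $z$, and its derivative in $\bar t_k$ is $-\rho\bar A_k$. Hence this structure is holomorphic if and only if $\cA=0$.

The following computation is due to Schumacher \cite{Sch12} for compact fibres; see \cite{Bru03a} for foliations on surfaces.

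\begin{lemma}\label{l_schumacher}
On almost every leaf the following hold:
\begin{enumerate}
\item $\partial_z(\rho a_j)=-\rho\varphi_j$;
\item $\rho\bar A_j$ is holomorphic in $z$; and
\item $(1-\Box)c=\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is the first equation of \eqref{e_linearised}. It reads $\partial_za_j+a_j\varphi_z+\varphi_j=0$. Applying $\partial_{\bar z}$ gives $\partial_zA_j+A_j\varphi_z=0$, which is (2). By (1) we have $\partial_z(\rho a_j\bar a_k)=-\varphi_j\,\rho\bar a_k+a_j\,\rho\bar A_k$. Applying $\partial_{\bar z}$, and using (1) and (2), we get
\[
\Box(\rho a_j\bar a_k)=\rho a_j\bar a_k+\varphi_j\varphi_{\bar k}+A_j\bar A_k.
\]
Subtracting this from the second equation of \eqref{e_linearised} gives (3).
\end{proof}

Let $G(x,y)>0$ be the Green function of $1-\Box$ on the hyperbolic disc. We write $(1-\Box)^{-1}$ for the integral operator with kernel $G$ on the discs $\widetilde L_x$. Since $c\ge0$, the Riesz decomposition theorem gives, on almost every leaf,
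\begin{equation}\label{e_riesz}
c=(1-\Box)^{-1}\cA+h,\qquad h\ge0,\qquad\Box h=h.
\end{equation}

\begin{lemma}\label{l_harnack}
For any $R>0$ there is a constant $C$ such that, on almost every leaf, for all $\tau$ and all $x,y$ with $d(x,y)\le R$,
\[
c(\tau)(y)+|A(\tau)|^2(y)\le C\,c(\tau)(x).
\]
Likewise $\varsigma(\tau)(y)\le C\varsigma(\tau)(x)$ on $m$-almost every leaf. In particular, the kernel of $c$ is invariant under holonomy.
\end{lemma}
\begin{proof}
By Lemma \ref{l_schumacher}(2), $|A(\tau)|^2$ is bounded at any point by a constant times its integral over the unit ball around that point. By \eqref{e_riesz}, it is therefore at most $C\,c(\tau)(x)$ on the ball of radius $R+1$ around $x$. This also bounds the contribution of the unit ball around $y$ to $(1-\Box)^{-1}\cA(y)$. Outside that ball we have $G(y,\cdot)\le C\,G(x,\cdot)$. Finally, $h(\tau)$ and $\varsigma(\tau)$ are non-negative solutions of $\Box f=f$, so they satisfy Harnack's inequality.
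\end{proof}

The next lemma is Brunella's argument \cite{Bru03a}, with two transverse variables in place of one.

\begin{lemma}\label{l_rankone}
Assume that $\Theta^\perp=0$.

Then $T_X=\cF\oplus\cG$, where $\cG$ is a smooth co-rank one foliation, and $\alpha^2=0$.
\end{lemma}
\begin{proof}
We have $\varphi_{j\bar k}=\rho a_j\bar a_k$ and, by Lemma \ref{l_schumacher}(3), $A_j=0$. The function $\rho^{-1}$ is continuous and in $W^{1,2}_{\rm loc}$. By Lemma \ref{l_regularity}, $\varphi_{j\bar z}\in L^2_{\rm loc}$ and $\partial_{\bar k}\varphi_{j\bar z}\in L^1_{\rm loc}$. Thus the Leibniz rule applies to $a_j=-\rho^{-1}\varphi_{j\bar z}$, and Lemma \ref{l_schumacher}(1) gives
\[
\partial_{\bar k}a_j=-\rho^{-1}\partial_{\bar z}(\rho a_j\bar a_k)-a_j\varphi_{\bar k}=0.
\]
So $\eta\otimes\partial_z$ is a holomorphic retraction $T_X\to\cF$ over $X^\circ$. It extends to $X$ since $\sing\cF$ has codimension at least two. Let $\cG$ be its kernel.

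Since $\Theta=\rho\,i\,\eta\wedge\bar\eta$ is closed, we have $\partial(\rho\eta)=0$, and so $\eta\wedge d\eta=0$. Hence $\cG$ is a smooth foliation with conormal bundle $K_{\cF}$, and $\alpha^2=0$ by Bott's vanishing theorem \cite{Bot70}.
\end{proof}

\subsection{The Levi form of the distance}

We need to know how the leafwise distance between two points varies. For closed geodesics on compact fibres, the analogous formula is due to Axelsson and Schumacher \cite{AS12}.

Fix $R>0$ and a flow box, and replace $\varphi$ by the osculating family at some $t_0$ for which the lemmas above hold. Let $z\ne w$ be points of $V$ joined in $\{t_0\}\times V$ by a geodesic of length $\ell\le R$. Let $L$ be the length of the nearby geodesics, viewed as a function of $(t,z,w)$. We write a tangent vector at $(t_0,z,w)$ as a pair $(\xi(z)+v_0,\,\xi(w)+v_1)$, where $\xi$ is the horizontal lift of some $\tau$ and $v_0,v_1$ are tangent to $\cF$. Let $s$ be the parameter of the complex line in this direction, and set
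\[
Q=c(\tau)(z)+\tfrac12|v_0|^2+\tfrac12|v_1|^2,
\]
where the norms are hyperbolic. Note that the sum of the first two terms is the value of $\Theta_{\rm ac}$ on $\xi(z)+v_0$.

\begin{lemma}\label{l_distance}
With this notation, there is a constant $C$, depending only on $R$, such that
\[
|L_s|^2\le C\,Q\qquad\text{and}\qquad 0\le L_{s\bar s}-\frac{|L_s|^2}{\ell}\le C\,\ell\,Q.
\]
\end{lemma}
\begin{proof}
Let $\gamma(s,r)$, for $r\in[0,\ell]$, be the geodesic over $t_0+s\tau$, parametrised with constant speed $L/\ell$. A dot denotes $\partial_r$. Let $D=d+\partial\varphi$ be the Chern connection of $\cF$. Set $v'=\partial_{\bar s}\gamma$. It vanishes at the end points for all $s$, because they move holomorphically.

At $s=0$, write $\partial_s\gamma=\sum\tau_ja_j+v$. We use the parallel unit frame $\dot\gamma$ to regard $v$, $v'$ and $A\coloneqq A(\tau)$ as complex functions of $r$, and we set $n=v-\overline{v'}$. Then $n(0)=v_0$ and $n(\ell)=v_1$. By Lemma \ref{l_schumacher}(1),
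\[
x\coloneqq D_s\dot\gamma=A+\dot v,\qquad \bar y\coloneqq D_{\bar s}\dot\gamma=D_rv'.
\]
Thus $x-y=A+\dot n$. The curvature of $D$ is $-\partial\bar\partial\varphi$, and $\xi$ is orthogonal to $\cF$, so
\begin{gather*}
[D_{\bar s},D_s]=c(\tau)+\tfrac12|v|^2-\tfrac12|v'|^2,\\
[D_s,D_r]=-\tfrac12n,\qquad[D_{\bar s},D_r]=\tfrac12\bar n.
\end{gather*}

Differentiating $|\dot\gamma|^2=L^2/\ell^2$ gives $x+y=2L_s/\ell$. Integrating in $r$,
\begin{equation}\label{e_first}
2L_s=\int_0^\ell(A+\dot n)\,dr=\int_0^\ell A\,dr+v_1-v_0.
\end{equation}
By Lemma \ref{l_harnack}, this proves the first inequality.

Differentiating once more, we get
\[
\partial_s\partial_{\bar s}|\dot\gamma|^2=|x|^2+|y|^2+[D_{\bar s},D_s]+2\re\langle D_sD_{\bar s}\dot\gamma,\dot\gamma\rangle.
\]
We have $D_sD_{\bar s}\dot\gamma=D_rD_sv'-\frac12nv'$, and $\langle D_rD_sv',\dot\gamma\rangle$ integrates to zero. Therefore
\[
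2L_{s\bar s}+\frac{2|L_s|^2}{\ell}=\int_0^\ell\Big(\tfrac12|x+y|^2+\tfrac12|x-y|^2+c(\tau)+\tfrac12|n|^2\Big)dr,
\]
that is,
\begin{equation}\label{e_second}
L_{s\bar s}=\frac12\int_0^\ell c(\tau)\,dr+\frac14\int_0^\ell\big(|A+\dot n|^2+|n|^2\big)\,dr.
\end{equation}
The lower bound follows from \eqref{e_first} and the Cauchy--Schwarz inequality.

Differentiating the geodesic equation $D_r\dot\gamma=0$ gives $\dot x=\frac12n$ and $\dot y=-\frac12n$. Hence $\partial_r(A+\dot n)=n$. This is the Euler--Lagrange equation of the last integral in \eqref{e_second}, which is convex. So $n$ minimises that integral among functions with the same boundary values. By \eqref{e_first}, we may compare $n$ with the function $n_0$ defined by $n_0(0)=v_0$ and $A+\dot n_0=2L_s/\ell$. Since $|n_0|\le|v_0|+|v_1|+2\ell\sup|A|$, the upper bound follows from Lemma \ref{l_harnack}.
\end{proof}

\section{A mean value inequality}

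For $R>0$, let $\chi_R(\ell)=k_R\max(R^2-\ell^2,0)^3$. The constant $k_R$ is chosen so that $\chi_R(d(x,\cdot))\,dA$ is a probability measure on the hyperbolic disc.

\subsection{Perturbing the Poincar\'e current}

\begin{proposition}\label{p_perturb}
Let $\beta$ be a K\"ahler form on $X$ and let $R>0$ and $0<\delta<1$.

Then there exist $C>0$ and a closed positive current $S$ in the class $[\beta]+C\alpha$, with continuous potentials on $X^\circ$, such that $S\ge(1-\delta)\,\chi_R*\beta_N$ on $X^\circ$.
\end{proposition}
\begin{proof}
Write $\chi=\chi_R$. Define $g\ge0$ on $(0,\infty)$ by $g(\ell)=0$ for $\ell\ge R$ and
\[
g'(\ell)=-\frac2{\sinh\ell}\int_\ell^R\chi(r)\sinh r\,dr\qquad\text{for }\ell\le R.
\]
Then $\frac12(g''+g'\coth\ell)=\chi$, and $g+\frac1{2\pi}\log\ell^2$ is a smooth function of $\ell^2$ near zero. Since $\chi$ is non-increasing, we have
\begin{equation}\label{e_kernel}
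|\ell g'|+|g''+g'/\ell|\le C\chi.
\end{equation}
For $x\in X^\circ$ we define
\[
u(x)=\int_{\widetilde L_x}g(d(x,y))\,\beta(y).
\]
By \eqref{e_brody}, $u$ is bounded. We claim that, for $C$ sufficiently large,
\begin{equation}\label{e_claim}
\beta+\ddb u+C\Theta\ge(1-\delta)\,\chi*\beta_N\qquad\text{on }X^\circ.
\end{equation}
Granting this, the left hand side is a closed positive current whose local potentials are bounded above near $\sing\cF$. It therefore extends to the required current $S$.

To prove \eqref{e_claim} near $x$, take a flow box $B\times V$ whose central fibre contains the closed ball of radius $R+2$ around $x=(0,0)$. Choose $V'\Subset V$ containing this ball, and take $q$ large in Lemma \ref{l_regularity}. Let $\psi\in\mathcal H$ be close to $\varphi(0,\cdot)$, let $z$ be close to $0$ and let $w$ be in the ball of radius $R+1$. Let $L_\psi(z,w)$ be the length of the geodesic of $e^\psi|dz|^2$ from $z$ to $w$. By the smooth dependence of geodesics on the metric, $L_\psi^2/|z-w|^2$ is a positive $C^2$ function of $(\psi,z,w)$. Hence $g(L_\psi)+\frac1{2\pi}\log|z-w|^2$ is $C^2$.

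It follows that $u$ is continuous and that Lemma \ref{l_chain} applies to it. We treat the two parts of $\ddb u$ separately. All the constants below depend only on $R$, $\delta$ and the constant in \eqref{e_brody}.

\medskip

We first consider the singular part. The derivative of $L_\psi$ in the direction of a function $f$ is $\frac12\int_\gamma f$, where $\gamma$ is the geodesic. So the singular part of $\ddb u$, evaluated on $\tau$, has density
\[
\int_V g'(L)\Big(\frac12\int_\gamma\varsigma(\tau)\Big)\beta(w).
\]
By \eqref{e_brody}, \eqref{e_kernel} and Lemma \ref{l_harnack}, this is at least $-C\varsigma(\tau)(z)$. Since $\varsigma\,dm$ is the singular part of $\Theta$, the singular part of \eqref{e_claim} holds.

\medskip

We now consider the absolutely continuous part, so we may replace $\varphi$ by an osculating family. On the space of triples $(t,z,w)$, the Poincar\'e--Lelong formula gives
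\[
\ddb\, g(L)=\sigma-[z=w],
\]
where $\sigma$ is a continuous form. Off the diagonal, its value on the vector considered in Lemma \ref{l_distance} is
\[
\Big(g''+\frac{g'}{\ell}\Big)|L_s|^2+g'\Big(L_{s\bar s}-\frac{|L_s|^2}\ell\Big).
\]
Thus \eqref{e_kernel} and Lemma \ref{l_distance} imply that
\begin{equation}\label{e_sigma}
-C\chi\,Q\le\sigma\le C\chi\,Q
\end{equation}
as Hermitian forms. Since $\beta$ is closed, $\beta+\ddb u$ is the integral of $\sigma\wedge\beta(t,w)$ in the variable $w$.

Let $W$ be a tangent vector at $(t,z)$ which projects to $\tau$. Let $\widetilde W=(W,\xi(w))$ and let $e=\rho^{-1/2}\partial_w$. Then the value of $\beta+\ddb u$ on $W$ is
\[
\int_V\Big(\sigma(e,e)\beta(\xi,\xi)+\sigma(\widetilde W,\widetilde W)\beta(e,e)-2\re\big(\sigma(\widetilde W,e)\overline{\beta(\xi,e)}\big)\Big)dA(w).
\]
Here $\sigma(e,e)=\chi$ and, by \eqref{e_brody}, $\beta(e,e)\le C$. By \eqref{e_sigma},
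\[
|\sigma(\widetilde W,\widetilde W)|\le C\chi\,\Theta_{\rm ac}(W,W),\qquad|\sigma(\widetilde W,e)|\le C\chi\,\Theta_{\rm ac}(W,W)^{1/2}.
\]
Since $|\beta(\xi,e)|^2\le C\beta(\xi,\xi)$, the integrand is at least
\[
\chi\cdot\big((1-\delta)\beta(\xi,\xi)-C\,\Theta_{\rm ac}(W,W)\big).
\]
Finally $\beta(\xi,\xi)\ge\beta_N(\tau)$, and \eqref{e_claim} follows.
\end{proof}

\subsection{Conservation of mass}

We define $\chi_R*\Theta^\perp$ by averaging the densities $c$ and $\varsigma$ along the leaves.

\begin{proposition}\label{p_mass}
Assume that $K_{\cF}$ is not big. Let $\beta$ be a K\"ahler form on $X$ and let $R>0$.

Then
\[
2\int_{X^\circ}(\chi_R*\Theta^\perp)\wedge\beta_N\wedge dA\le\alpha^2\cdot[\beta].
\]
\end{proposition}
\begin{proof}
For any continuous transverse form $\gamma$ we have
\begin{equation}\label{e_square}
\Theta^2\wedge\gamma=2\,\Theta^\perp\wedge\gamma\wedge dA.
\end{equation}
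Indeed, for a smooth potential the left hand side only involves the expressions $\varphi_{z\bar z}\varphi_{j\bar k}-\varphi_{j\bar z}\varphi_{z\bar k}$. Under regularisation of $\varphi$, the functions $\varphi_{z\bar z}$ converge locally uniformly and the $\varphi_{j\bar z}$ converge in $L^2_{\rm loc}$. So these expressions converge to $\rho$ times the coefficients of $\Theta^\perp$.

Let $S$ be as in Proposition \ref{p_perturb}. Since $\alpha^3=0$, \eqref{e_begz} gives
\[
(1-\delta)\int_{X^\circ}\Theta^2\wedge(\chi_R*\beta_N)\le\int_{X^\circ}\Theta^2\wedge S\le\alpha^2\cdot([\beta]+C\alpha)=\alpha^2\cdot[\beta].
\]
Letting $\delta\to0$ and using \eqref{e_square}, we obtain
\[
2\int_{X^\circ}\Theta^\perp\wedge(\chi_R*\beta_N)\wedge dA\le\alpha^2\cdot[\beta].
\]

It remains to move the average from one factor to the other. The monodromy groupoid, i.e., the space of pairs $(x,y)$ with $x\in X^\circ$ and $y\in\widetilde L_x$, is covered by countably many charts $B\times V\times V$ coming from flow boxes. The expression
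\[
\chi_R(d(x,y))\;\Theta^\perp(x)\wedge\beta_N(y)\wedge dA(x)\wedge dA(y)
\]
defines a positive measure on it, independently of the chart. By Tonelli's theorem we may compute its mass by integrating first in $y$ or first in $x$. The first way gives the last integral above, and the second gives the integral in the statement.
\end{proof}

\section{The structure of the canonical class}

\subsection{Absolute continuity}

\begin{theorem}\label{t_green}
Let $X$ be a smooth projective threefold and let $\cF$ be a hyperbolic rank one foliation on $X$. Assume that $K_{\cF}$ is nef and not big.

Then $\Theta$ is absolutely continuous and $\Theta^\perp=(1-\Box)^{-1}\cA$. If $\nu(K_{\cF})=2$, then $\cA\neq0$, i.e., the projective structure which uniformises the leaves is not holomorphic.
\end{theorem}
\begin{proof}
If $\Box f=f$ on the hyperbolic disc, then the mean of $f$ on the circle of radius $\ell$ around $x$ is $f(x)\cosh\ell$. Thus $\chi_R*f=\lambda_Rf$, where $\lambda_R\to\infty$ as $R\to\infty$. This applies to $\varsigma$, by \eqref{e_linearised}, and to the form $h$ in \eqref{e_riesz}. By Proposition \ref{p_mass},
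\[
2\lambda_R\int_{X^\circ}(h\,dt+\varsigma\,dm)\wedge\omega_N\wedge dA\le\alpha^2\cdot[\omega]\qquad\text{for all }R>0.
\]
Since $\omega_N$ is positive definite, $h=0$ and $\varsigma=0$. A closed positive $(1,1)$-current has no mass on an analytic set of codimension two, so the first claim follows.

If $\cA=0$ then $\Theta^\perp=0$, and Lemma \ref{l_rankone} gives $\alpha^2=0$. This proves the second claim.
\end{proof}

\begin{example}\label{ex_ball}
Let $Y$ be a smooth compact quotient of the unit ball in $\mathbb C^2$ and let $X$ be the bundle of lines in $T_Y$. The lifts of the complex geodesics of $Y$ are the leaves of a smooth hyperbolic foliation $\cF$ on $X$. Their uniformisation is induced by the flat projective structure of $Y$, so it is holomorphic and $\cA=0$. On the other hand, $K_{\cF}=\mathcal O_X(1)$ is ample, so $\Theta^\perp\ne0$ by Lemma \ref{l_rankone}. Thus the formula in Theorem \ref{t_green} fails when $K_{\cF}$ is big.
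\end{example}

\subsection{Rigid classes}

Assume that $K_{\cF}$ is not big. By \eqref{e_begz} we have $\Theta^3=0$ on $X^\circ$. Regularising and applying Fatou's lemma, we see that $\det c=0$ almost everywhere. By Lemma \ref{l_harnack}, on almost every $\widetilde L_x$ either $c$ vanishes identically, or it is a positive smooth function times a constant form of rank one. In particular, $\chi_R*c$ is a multiple of $c$ at almost every point.

\begin{proposition}\label{p_super}
Assume that $K_{\cF}$ is not big, that $\alpha^2\cdot[\omega]>0$ and that $\alpha$ is rigid. Let $R>0$.

Then $\chi_R*c\le c$ almost everywhere.
\end{proposition}
\begin{proof}
Suppose not. By Lusin's theorem, after possibly exchanging $t_1$ and $t_2$, we may find $\delta>0$ and a compact set $E$ of positive Lebesgue measure, contained in an injective flow box, such that on $E$
\begin{enumerate}
\item the coefficients of $\Theta$ are continuous;
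\item $c_{1\bar1}>0$; and
\item $\chi_R*c\ge(1+\delta)c$.
\end{enumerate}
By the Lebesgue density theorem, there is a smooth positive volume form $\vartheta$ on $X$ of total mass one such that
\begin{equation}\label{e_choice}
(1+\delta)\,\vartheta(E)>1.
\end{equation}
Set $M=\alpha^2\cdot[\omega]$. By Yau's theorem \cite{Yau78}, for each $\epsilon>0$ there is a K\"ahler form $\beta^\epsilon$ in the class $\alpha+\epsilon[\omega]$ such that
\[
(\beta^\epsilon)^3=(\alpha+\epsilon[\omega])^3\,\vartheta\ge3\epsilon M\vartheta.
\]
Any weak limit of $\beta^\epsilon$ as $\epsilon\to0$ is a closed positive current in $\alpha$. Since $\alpha$ is rigid, $\beta^\epsilon\to\Theta$ weakly.

We now compare two volume forms on $E$. For a form $\beta$, let $\beta'$ be the $2\times2$ matrix of its restriction to the span of $\partial_{t_1}$ and $\partial_z$. Then $\det\Theta'=\rho\,c_{1\bar1}>0$ on $E$, and we define
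\[
r_\epsilon=\Big(\frac{\det(\beta^\epsilon)'}{\det\Theta'}\Big)^{1/2}.
\]
For Hermitian $2\times2$ matrices set $\langle P,P'\rangle=\det(P+P')-\det P-\det P'$. If $P,P'\ge0$ and $N>0$, then
\[
\det N\cdot\langle P,P'\rangle\le\langle P,N\rangle\langle P',N\rangle.
\]
Indeed, we may take $N$ to be the identity, and then the inequality follows from $\langle P,P'\rangle=\tr P\tr P'-\tr(PP')$. Apply it to $P=c$, $P'=\operatorname{diag}(0,1)$ and $N=\beta^\epsilon_N$, and multiply by $\beta^\epsilon(\partial_z,\partial_z)$. We get
\[
c_{1\bar1}\det\beta^\epsilon\le\langle c,\beta^\epsilon_N\rangle\det(\beta^\epsilon)'.
\]
Equivalently, $(\beta^\epsilon)^3\le6\,r_\epsilon^2\;c\wedge\beta^\epsilon_N\wedge dA$ on $E$. Together with (3) and Proposition \ref{p_mass}, this yields
\[
(1+\delta)\,\epsilon M\int_Er_\epsilon^{-2}\,\vartheta\le2\int_E(\chi_R*c)\wedge\beta^\epsilon_N\wedge dA\le\alpha^2\cdot[\beta^\epsilon]=\epsilon M.
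\]
By H\"older's inequality, it follows that
\begin{equation}\label{e_holder}
\vartheta(E)^3\le\Big(\int_Er_\epsilon^{-2}\vartheta\Big)\Big(\int_Er_\epsilon\vartheta\Big)^2\le\frac1{1+\delta}\Big(\int_Er_\epsilon\vartheta\Big)^2.
\end{equation}

Extend $(\Theta')^{-1}|_E$ to a continuous positive definite matrix function $J$ on a neighbourhood of $E$. By the arithmetic-geometric mean inequality, $r_\epsilon\le\frac12\tr(J(\beta^\epsilon)')$ on $E$. The positive measures $\frac12\tr(J(\beta^\epsilon)')\vartheta$ converge weakly to $\frac12\tr(J\Theta')\vartheta$. By Theorem \ref{t_green} the limit is absolutely continuous, so its mass on $E$ is $\vartheta(E)$. Since $E$ is compact,
\[
\limsup_{\epsilon\to0}\int_Er_\epsilon\vartheta\le\vartheta(E).
\]
Thus \eqref{e_holder} gives $(1+\delta)\vartheta(E)\le1$, contradicting \eqref{e_choice}.
\end{proof}

\begin{theorem}\label{t_nonrigid}
Let $X$ be a smooth projective threefold and let $\cF$ be a hyperbolic rank one foliation on $X$. Assume that $K_{\cF}$ is nef and $\nu(K_{\cF})=2$.

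Then $c_1(K_{\cF})$ contains infinitely many linearly independent closed positive currents.
\end{theorem}
\begin{proof}
We first show that $\alpha$ is not rigid. Assume that it is. By Theorem \ref{t_green}, $c\ne0$ on a set of positive measure. By Proposition \ref{p_super} and Fubini's theorem, we may therefore find a leaf on which Lemma \ref{l_schumacher} holds, and a normal vector $\tau$, such that $f\coloneqq c(\tau)$ is a positive smooth function on the universal cover $\bD$ with $\chi_R*f\le f$ for all rational $R>0$.

Letting $R\to0$ gives $\Box f\le0$. By the minimum principle, there is $b>0$ such that
\[
f(z)\ge b\log(1/|z|)\ge b(1-|z|)\qquad\text{for }\tfrac12\le|z|<1.
\]
Moreover, by Lemma \ref{l_schumacher}(3),
\[
|A(\tau)|^2=f-\Box f\ge f>0.
\]
Hence the holomorphic function $q=\rho\,\overline{A(\tau)}$ has no zeros on $\bD$. Since $\rho=2(1-|z|^2)^{-2}$, we have
\[
|q(z)|^2\ge\frac{4b\,(1-|z|)}{(1-|z|^2)^4}\longrightarrow\infty\qquad\text{as }|z|\to1.
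\]
This contradicts the maximum principle for $1/q$.

Thus there is a closed positive current $\Theta+\ddb\psi$ with $\psi$ not constant. Locally $\psi$ is a difference of plurisubharmonic functions, so it lies in $W^{1,1}(X)$. Its essential range is therefore an interval $I$ of positive length. For $a$ in the interior of $I$, the current
\[
S_a=\Theta+\ddb\max(\psi,a)
\]
is closed, positive and in the class $\alpha$. If a finite sum $\sum\mu_aS_a$ vanishes, then $\sum\mu_a=0$ and the piecewise linear function $x\mapsto\sum\mu_a\max(x,a)$ is constant on $I$. So all the $\mu_a$ are zero, and the $S_a$ are linearly independent.
\end{proof}

\begin{corollary}\label{c_rigid}
Let $X$ be a smooth projective threefold and let $\cF$ be a hyperbolic rank one foliation on $X$. Assume that $K_{\cF}$ is nef and $c_1(K_{\cF})$ is rigid.

Then $T_X=\cF\oplus\cG$, where $\cG$ is the pull back of a tautological co-rank one foliation by a morphism $X\to\bD^N/\Gamma$, with $N\ge2$ and $\Gamma$ an irreducible lattice.
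\end{corollary}
\begin{proof}
A big class is not rigid, so Theorem \ref{t_nonrigid} implies that $\alpha^2\cdot[\omega]=0$. By Proposition \ref{p_mass}, $\Theta^\perp=0$. Lemma \ref{l_rankone} gives a splitting $T_X=\cF\oplus\cG$, where $\cG$ is a foliation with conormal bundle $K_{\cF}$.

The only closed positive current in $\alpha$ is $\Theta$, which is non-zero and absolutely continuous. Thus $\nu(K_{\cF})=1$ and $\kappa(K_{\cF})=-\infty$. By \cite[Theorem 1]{Tou16}, a co-rank one foliation on a projective manifold whose conormal bundle is pseudo-effective, of numerical dimension one and of negative Kodaira dimension, is a pull back of the stated form.
\end{proof}

\begin{thebibliography}{BEGZ10}

\bibitem[AS12]{AS12} R. Axelsson and G. Schumacher, \emph{Variation of geodesic length functions in families of K\"ahler--Einstein manifolds and applications to Teichm\"uller space}, Ann. Acad. Sci. Fenn. Math. 37 (2012), 91--106.

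\bibitem[BT76]{BT76} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

\bibitem[Bot70]{Bot70} R. Bott, \emph{On a topological obstruction to integrability}, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970, 127--131.

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010), 199--262.

\bibitem[Bru03a]{Bru03a} M. Brunella, \emph{Subharmonic variation of the leafwise Poincar\'e metric}, Invent. Math. 152 (2003), 119--148.

\bibitem[Bru03b]{Bru03b} M. Brunella, \emph{Plurisubharmonic variation of the leafwise Poincar\'e metric}, Internat. J. Math. 14 (2003), 139--151.

\bibitem[Bru10]{Bru10} M. Brunella, \emph{Uniformisation of foliations by curves}, in Holomorphic dynamical systems, Lecture Notes in Math. 1998, Springer, 2010, 105--163.

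\bibitem[Can93]{Can93} A. Candel, \emph{Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 489--516.

\bibitem[CMS26]{CMS26} P. Cascini, R. Mascharak and C. Spicer, \emph{Foliated minimal models and flops}, arXiv:2608.09663.

\bibitem[CS20]{CS20} P. Cascini and C. Spicer, \emph{On the MMP for rank one foliations on threefolds}, arXiv preprint, 2020.

\bibitem[CS26]{CS26} P. Cascini and C. Spicer, \emph{Recent progress on the Minimal Model Program for foliations}, arXiv:2604.09027.

\bibitem[Chi16]{Chi16} I. Chiose, \emph{The K\"ahler rank of compact complex manifolds}, J. Geom. Anal. 26 (2016), 603--615.

\bibitem[McQ04]{McQ04} M. McQuillan, \emph{Semi-stable reduction of foliations}, IH\'ES preprint.

\bibitem[McQ08]{McQ08} M. McQuillan, \emph{Canonical models of foliations}, Pure Appl. Math. Q. 4 (2008), 877--1012.

\bibitem[Pop16]{Pop16} D. Popovici, \emph{Sufficient bigness criterion for differences of two nef classes}, Math. Ann. 364 (2016), 649--655.

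\bibitem[Roy74]{Roy74} H. L. Royden, \emph{The extension of regular holomorphic maps}, Proc. Amer. Math. Soc. 43 (1974), 306--310.

\bibitem[Sch12]{Sch12} G. Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. 190 (2012), 1--56.

\bibitem[SSV23]{SSV23} N. Sibony, A. Soldatenkov and M. Verbitsky, \emph{Rigid currents on compact hyperk\"ahler manifolds}, arXiv preprint, 2023.

\bibitem[Tou16]{Tou16} F. Touzet, \emph{On the structure of codimension 1 foliations with pseudoeffective conormal bundle}, in Foliation theory in algebraic geometry, Simons Symp., Springer, 2016, 157--216.

\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}
\end{document}
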